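\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{On Laplace Divisors and Effective Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
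Laplace's cascade method reduces the equation $u_{xy}+au_x+bu_y+cu=f$ to quadratures whenever it terminates. We prove that its termination is decidable for all algebraic coefficients $a,b,c$, and we give an explicit sharp bound on its length for rational coefficients. More generally, we decide whether a linear system of any order in two independent variables has a Laplace divisor, with no bound prescribed for the order of the divisor. In the opposite direction, we construct a triangular derivation of a polynomial ring over $\QQ$ whose image is not recursive. It makes the ring a regular differential algebra with no computable quasi-antiderivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and goal}

Integro-differential algebras were introduced in order to solve boundary problems by symbolic computation~\cite{RR}. Guo, Regensburger and Rosenkranz~\cite{GRR} constructed their free objects, and they name linear partial differential equations as the next class that the theory should cover; see also~\cite{RGG}. Two questions of effectivity arise in this program.
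\begin{itemize}
\item Can one recognize when a partial differential operator can be reduced to ordinary ones, and so be inverted by quadratures?
\item Can one compute the quasi-antiderivatives on which the normal forms of~\cite{GRR} are built?
\end{itemize}

The classical approach to the first question is the cascade method, invented by Laplace in 1773~\cite{La} and developed by Darboux~\cite{Da} and Goursat~\cite{Go}. To the operator
\begin{equation}\label{eq:L}
L=\pa_x\pa_y+a\pa_x+b\pa_y+c
\end{equation}
it attaches the invariants $h_{-1}=b_y+ab-c$, $h_0=a_x+ab-c$ and
\begin{equation}\label{eq:toda}
h_{n+1}=2h_n-h_{n-1}-\pa_x\pa_y\log h_n .
\end{equation}
If some $h_N$ vanishes, then $Lu=f$ is solved by quadratures. The method does not say when to give up. For example, the operator $\pa_x\pa_y-N(N+1)(x+y)^{-2}$ needs exactly $N$ steps. The lack of a stopping criterion is emphasized by Tsarev~\cite{Ts1,Ts2}, who interpreted the cascade as a generalized factorization.

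Grigoriev and Schwarz~\cite{GS} expressed termination by the existence of a \emph{Laplace divisor}: an ordinary differential equation that can be adjoined to $Lu=0$ so that an arbitrary function survives in the solutions. This notion makes sense for operators of any order. Divisors of a prescribed order can be searched for, but their existence in unspecified order is left as a basic open problem in Schwarz's monograph~\cite{Sch}. We know of no earlier solution, even for~\eqref{eq:L} with rational coefficients. Our main goal is to solve this problem.

\subsection{Main results and outline of the paper}

Our main result, Theorem~\ref{thm:main}, is an algorithm that decides whether a linear system in two variables, of any order, has a Laplace divisor, and finds one if it does. The coefficients may be arbitrary algebraic functions, and trigonometric and elliptic coefficients are also covered. Consequently the termination of the Laplace cascade is decidable (Theorem~\ref{thm:cascade}).

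The proof looks for solutions such as $u=\sum_j p_j(x,y)X^{(j)}(x)$ with $X$ arbitrary. In the essential case it does not bound the number of terms. It bounds the poles of all the $p_j$ simultaneously, and what remains is a finite system of linear equations over the ring of differential operators in $x$. In the remaining case a formal expansion does bound the number of terms.

The second question has a negative answer. Over a field, every differential algebra of weight zero is regular in the sense of~\cite{GRR}. We show that for a certain triangular derivation of a polynomial ring, no algorithm decides which polynomials have a polynomial antiderivative (Theorem~\ref{thm:undec}).

In Section~\ref{sec:div} we define Laplace divisors and reduce their existence to finitely many linear problems. These problems are solved in Section~\ref{sec:alg}. Section~\ref{sec:cascade} treats the cascade, including an explicit bound for rational coefficients (Theorem~\ref{thm:bound}). Section~\ref{sec:undec}, which is independent of the others, contains the undecidability result. We conclude with a comparison with earlier work.

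\section{Laplace divisors}\label{sec:div}

We first fix the coefficient fields and then describe Laplace divisors by the families of solutions that they define.

\subsection{Definitions and preliminary examples}

All fields have characteristic zero, and $\NN$ contains $0$.

\begin{defn}
\begin{enumerate}
\item An \textbf{admissible field} is an explicitly given algebraic function field $K$ in one variable over a field $F$, with commuting derivations $\pa$ and $\delta$. We require that $F$ be the algebraic closure of a finitely generated field, and that
\[
\pa F\subseteq F,\qquad \delta F=0,\qquad \delta K\neq 0 .
\]
Then $\ker\delta=F$. We write $\cald=K[\pa,\delta]$ for the ring of partial differential operators over $K$.
\item A \textbf{Laplace divisor} of a left ideal $I\subseteq\cald$ is a left ideal $I+\cald\ell$, with $0\ne\ell\in K[\delta]$, such that
\[
\dim_K \cald/(I+\cald\ell)=\infty .
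\]
\end{enumerate}
\end{defn}

One should think of $\pa=\pa_x$ and $\delta=\pa_y$, with $F$ a field of functions of $x$. The condition in~(b) says that the system $Iu=0$, $\ell u=0$ has infinitely many independent solutions.

\begin{exam}\label{ex:fields}
\begin{enumerate}
\item Let $k$ be a finitely generated field of constants. Finitely many functions algebraic over $k(x,y)$ lie in a finite extension $K$ of $F(y)$, where $F$ is the algebraic closure of $k(x)$. This field is admissible.
\item We may enlarge $F$ by functions such as $e^x$ or $\wp(x)$, and take for $K$ a finite extension of $F(y)$, $F(e^y)$ or $F(\wp(y))$. This includes coefficients such as $\wp(x+y)-\wp(x-y)$.
\end{enumerate}
\end{exam}

Algebraic extension of a coefficient field $K_0$ creates no Laplace divisor where there was none. Indeed, an operator $\ell$ over a finite extension of $K_0$ has a nonzero left multiple in $K_0[\delta]$.

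A \textbf{$\delta$-module} is a left $K[\delta]$-module of finite dimension over $K$. We use the following known algorithms, all of which concern one independent variable.
\begin{itemize}
\item[(A1)] Given $M\in M_e(K)$ and $g_1,\dots,g_s\in K^e$, one can compute an $F$-basis of the finite-dimensional space of all $(z,c)\in K^e\times F^s$ with $\delta z=Mz+\sum c_ig_i$.
\item[(A2)] One can compute the composition factors of a $\delta$-module.
\item[(A3)] One can compute Riemann--Roch spaces of $K/F$.
\end{itemize}
For (A1) and (A2) see~\cite[Chapter~4]{PS} in the case of rational functions and~\cite{Si} for their finite extensions. Note that $K[\delta]=K[d/dy]$ for any $y\in K\setminus F$. For (A3) see~\cite{He}.

\subsection{Basic properties of Laplace divisors}

For $A\in M_e(K)$ let $E_A$ be the $\delta$-module of rows $p\in K^e$ with
\[
\delta*p=\delta(p)+pA .
\]
Every $\delta$-module has this form. Let $W_A$ be the $\cald$-module of rows $P\in K[\pa]^e$ on which $K[\pa]$ acts by left multiplication and
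\begin{equation}\label{eq:star}
\delta*P=\delta(P)+PA .
\end{equation}
Here $\delta(P)$ is taken coefficientwise and $PA$ is a product of operators. The element $P$ stands for the family $u=Pw$, where $w$ is the general solution of $\delta w=Aw$. The constants of integration in $w$ are arbitrary functions of $x$.

Every nonzero $P\in W_A$ can be written uniquely as
\begin{equation}\label{eq:P}
P=\pa^Np_0+\pa^{N-1}p_1+\dots+p_N,\qquad p_j\in K^e,\quad p_0\neq0 .
\end{equation}
We call $N$ its \textbf{order} and $p_0$ its \textbf{leading coefficient}. We have $\delta*(\pa^jp)=\pa^j(\delta*p)$.

\begin{prop}\label{pp:red}
Let $I\subseteq\cald$ be a left ideal containing an operator
\begin{equation}\label{eq:T}
L=\sum_{i=0}^m\pa^iT_i,\qquad T_i\in K[\delta],\quad T_m\ne0 .
\end{equation}
The following statements are equivalent:
\begin{enumerate}
\item $I$ has a Laplace divisor;
\item $I*P=0$ for some matrix $A$ and some nonzero $P\in W_A$;
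\item the same holds with $E_A$ a composition factor of $K[\delta]/K[\delta]T_m$.
\end{enumerate}
For a given $A$, the existence of $P$ depends only on the isomorphism class of $E_A$. A Laplace divisor can be computed from $P$.
\end{prop}

\begin{proof}
((b) $\Rightarrow$ (a)) The rows of order at most $N$ form a $\delta$-module. Hence linear algebra yields $0\ne\ell\in K[\delta]$ with $\ell*P=0$. The module $\cald*P$ is a quotient of $\cald/(I+\cald\ell)$, and it contains the independent elements $\pa^jP$, $j\in\NN$.
\smallskip

\noindent
((a) $\Rightarrow$ (b)) Put $Q=\cald/(I+\cald\ell)$. As a $K[\pa]$-module it is generated by the finite-dimensional subspace $Q_0=K[\delta]\cdot1$. It is not a torsion module, since $\dim_KQ=\infty$. As $K[\pa]$ is a left and right principal ideal domain, there is a nonzero $K[\pa]$-linear map $Q\to K[\pa]$.

Let $H$ be the set of $K[\pa]$-linear maps $\varphi\colon Q\to K[\pa]$ that send $Q_0$ to operators of order at most $N$, with $N$ so large that $H\neq0$. This is a finite-dimensional right $K$-vector space under $(\varphi c)(q)=\varphi(q)c$. If $\varphi\in H$, then
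\[
\varphi'(q):=\varphi(\delta q)-\delta(\varphi(q))
\]
is again $K[\pa]$-linear and belongs to $H$. Choose a basis $\varphi_1,\dots,\varphi_e$ of $H$ and write $\varphi_j'=\sum_i\varphi_iA_{ij}$. Then $\Phi=(\varphi_1,\dots,\varphi_e)$ satisfies $\Phi(\delta q)=\delta(\Phi(q))+\Phi(q)A$. Thus $\Phi\colon Q\to W_A$ is a nonzero $\cald$-linear map, and we take $P=\Phi(1)$.
\smallskip

\noindent
((b) $\Rightarrow$ (c)) A homomorphism $E_A\to E_{A'}$ is right multiplication by a matrix $S$ over $K$ with $\delta(S)+SA'=AS$. The same formula defines a $\cald$-linear map $W_A\to W_{A'}$, and this construction preserves isomorphisms and exact sequences. If $E_A$ has a proper nonzero submodule, then $P$ either lies in the corresponding submodule of $W_A$ or has nonzero image in the quotient. So we may assume that $E_A$ is irreducible. With $P$ as in Eq.~\eqref{eq:P}, the coefficient of $\pa^{N+m}$ in $L*P$ is $T_m*p_0$. It vanishes, so $E_A$ is a quotient of $K[\delta]/K[\delta]T_m$.

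The implication (c) $\Rightarrow$ (b) is clear.
\end{proof}

\section{Construction of Laplace divisors}\label{sec:alg}

After stating the main theorem, we solve the problem of Proposition~\ref{pp:red}(c) for one matrix $A$ at a time. There are two cases, and they require different arguments.

\subsection{The statement of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:main}
There is an algorithm which, given an admissible field $K$ and nonzero operators $L_1,\dots,L_s\in\cald$, decides whether $I=\sum_i\cald L_i$ has a Laplace divisor, and computes one if it exists.
\end{theorem}

The proof is completed in Section~\ref{ss:proof}. Throughout this section $L=L_1$ is written as in Eq.~\eqref{eq:T}. The case distinction is the one familiar from isomonodromy; compare~\cite{CS}.

\begin{defn}
A matrix $A\in M_e(K)$ is \textbf{integrable} if there is $B\in M_e(K)$ with
\begin{equation}\label{eq:int}
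\delta(B)+BA-AB=\pa(A).
\end{equation}
\end{defn}

By (A1) we can decide whether $A$ is integrable, and find $B$ if it is.

\subsection{The integrable case}

Let $X$ be a differential indeterminate representing an arbitrary function of $x$, so that $\pa X^{(j)}=X^{(j+1)}$ and $\delta X^{(j)}=0$. Put
\[
U_0=\bigoplus_{j\in\NN}FX^{(j)},\qquad U=K\otimes_FU_0 .
\]
Then $U_0$ is a free $F[\pa]$-module of rank one and $U$ is a $\cald$-module. The following lemma is the key step.

\begin{lemma}\label{lem:poles}
Given $0\neq\Lambda\in\cald$, one can compute a finite-dimensional $F$-subspace $Y\subseteq K$ such that every $u\in U$ with $\Lambda u=0$ lies in $Y\otimes_FU_0$.
\end{lemma}

\begin{proof}
Let $u=\sum a_jX^{(j)}$ be a nonzero solution. For a place $v$ of $K/F$ put $v(u)=\min_jv(a_j)$. We find a lower bound for $v(u)$ that is independent of $u$, and is zero outside a computable finite set of places. The lemma then follows from (A3).

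Choose a uniformizer $t\in K$ at $v$, so that $K\subseteq F((t))$ and $U\subseteq U_0((t))$. The operators
\[
\pa_t=\delta(t)^{-1}\delta,\qquad \pa_0=\pa-\pa(t)\pa_t
\]
commute and generate $\cald$ over $K$. On $U_0((t))$ the first acts as $d/dt$ and the second acts coefficientwise as $\pa$. Indeed, this is true on $F(t)$ and on the $X^{(j)}$, and $K$ is algebraic over $F(t)$.
\smallskip

\noindent
{\bf A bound at each place.} With $\theta=t\pa_t$, expand
\[
\Lambda=\sum_{i\ge i_0}t^iJ_i(\theta),\qquad J_i\in F[\pa_0][\theta],\quad J_{i_0}\neq0 .
\]
Let $n=v(u)$ and $u=t^nu_0+\cdots$ with $0\ne u_0\in U_0$. The coefficient of $t^{i_0+n}$ in $\Lambda u$ is $J_{i_0}(n)u_0$. Since $U_0$ is free over the domain $F[\pa_0]$, the \emph{operator} $J_{i_0}(n)$ must be zero. Its coefficients are polynomials in $n$, not all zero. This leaves a computable finite set of values for $n$.
\smallskip

\noindent
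{\bf No poles at almost all places.} Fix $y\in K\setminus F$, put $\pa_y=\delta(y)^{-1}\delta$ and $\pa_1=\pa-\pa(y)\pa_y$, and write $\Lambda=\sum c_{ij}\pa_1^i\pa_y^j$. Discard the poles of $y$, the places ramified over $F(y)$, and the zeros and poles of the nonzero $c_{ij}$. At any other place we can take $t=y-\rho$ with $\rho\in F$, and then $\pa_y=\pa_t$ and $\pa_1=\pa_0-\pa(\rho)\pa_t$. Hence $\Lambda\in F[[t]][\pa_0,\pa_t]$, and its principal symbol has a nonzero reduction $\sigma\in F[\xi,\tau]$ modulo $t$.

So $\Lambda$ acts on the space $U_0((t))/U_0[[t]]$ of polar parts. This space has the $F$-basis $\pa_0^i\pa_t^j(t^{-1}X)$, $i,j\in\NN$. Filter it by $i+j$. Multiplication by $t$ lowers the filtration, so the associated graded space is $F[\xi,\tau]$ with $\Lambda$ acting as multiplication by $\sigma$. Therefore $\Lambda$ is injective on polar parts, and $v(u)\ge0$.
\end{proof}

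\begin{prop}\label{pp:int}
If $A$ is integrable, one can decide whether there is a nonzero $P\in W_A$ with $I*P=0$, and find one if there is.
\end{prop}

\begin{proof}
Let $B$ satisfy Eq.~\eqref{eq:int}. This equation says that right multiplication by the matrix operator $\pa-B$ commutes with the action~\eqref{eq:star}. Every element of $W_A$ is uniquely a sum $\sum_jq_j(\pa-B)^j$ with $q_j\in K^e$. Sending it to $u=\sum_jq_jX^{(j)}$ identifies $W_A$ with $U^e$, where the action becomes
\[
\pa*u=\pa u+uB,\qquad \delta*u=\delta u+uA .
\]
Thus $L*u=0$ is a system of $e$ equations for $u_1,\dots,u_e\in U$. Its matrix is $L$ times the identity, plus operators of lower total order. Comparing principal symbols, we see that its rows are left linearly independent over $\cald$. Since $\cald$ is an Ore domain, there is $\Lambda\neq0$ such that $\Lambda$ times each unit row is a left combination of these rows. We can find such a $\Lambda$, for instance by exhaustive search. Then $\Lambda u_i=0$ for all $i$.

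Let $f_1,\dots,f_r$ be a basis of the space $Y$ of Lemma~\ref{lem:poles}. Every solution has the form
\[
u_i=\sum_{l=1}^rf_l\cdot R_{il}X,\qquad R_{il}\in F[\pa],
\]
with unique $R_{il}$. Since $\delta(RX)=0$ for $R\in F[\pa]$, any $M\in\cald$ satisfies $M(f\cdot RX)=\sum_jg_j\cdot\pa^jRX$, where the $g_j\in K$ depend only on $M$ and $f$. Apply this to all the equations $L_1*u=\dots=L_s*u=0$, and expand the finitely many $g_j$ in a basis of their $F$-span. The equations become equivalent to a finite system
\begin{equation}\label{eq:SR}
SR=0,
\end{equation}
where $S$ is a known matrix over $F[\pa]$ and $R$ is the column of the $R_{il}$. By the Euclidean algorithm in $F[\pa]$, invertible column operations bring $S$ to column echelon form. Eq.~\eqref{eq:SR} has a nonzero solution if and only if a zero column appears, and the transformation matrix then provides one.
\end{proof}

\begin{exam}
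Take $L=\pa_x\pa_y-2(x+y)^{-2}$ and $A=0$. At $y=-x$ the leading operator $J_{i_0}$ is $\theta(\theta-1)-2$, and at $y=\infty$ it is $-\theta\pa_0$. So $Y$ is spanned by $1$ and $(x+y)^{-1}$. For $u=R_1X+(x+y)^{-1}R_2X$, Eq.~\eqref{eq:SR} reads $2R_1+\pa R_2=0$. We recover the classical solution $u=X'-2X/(x+y)$.
\end{exam}

\subsection{The nonintegrable case}

Here $W_A$ has no endomorphism corresponding to $X\mapsto X'$, so the preceding argument is not available. The absence of such endomorphisms is what allows us to bound the order.

\begin{prop}\label{pp:nonint}
If $E_A$ is irreducible and $A$ is not integrable, one can decide whether there is a nonzero $P\in W_A$ with $I*P=0$, and find one if there is.
\end{prop}

Let $\nu$ be a new indeterminate, constant for $\pa$ and $\delta$. We use pseudodifferential operators over $K(\nu)$, with the usual rule
\begin{equation}\label{eq:leib}
a\,\pa^{\mu}=\sum_{i\ge0}(-1)^i\binom{\mu}{i}\pa^{\mu-i}\,\pa^i(a),\qquad \mu\in\ZZ+\ZZ\nu .
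\end{equation}
Let $\cale=K(\nu)((\pa^{-1}))$. This is a skew field with the coefficientwise derivation $\delta$. Let $V=\cale^e\pa^\nu$ be the space of series
\[
\sum_{j\ge0}\pa^{\nu+n-j}p_j,\qquad n\in\ZZ,\quad p_j\in K(\nu)^e .
\]
It has dimension $e$ over $\cale$, and Eq.~\eqref{eq:star} makes it an $\cale[\delta]$-module. Orders and leading coefficients are defined as before.

\begin{lemma}\label{lem:orders}
Under the hypotheses of Proposition~\ref{pp:nonint}, the nonzero solutions of $L*P=0$ in $V$ have only finitely many different orders.
\end{lemma}

\begin{proof}
Since $F$ is algebraically closed, $\End(E_A)=F$. By specializing $\nu$ to rational numbers outside a finite set, we see that over $K(\nu)$ the module $E_A$ is still irreducible, its endomorphisms are still scalar, and $A$ is still not integrable.

The module $V$ is simple. Indeed, the leading coefficients of the elements of a nonzero submodule form, together with $0$, a nonzero $\delta$-submodule of $K(\nu)^e$. So the submodule contains $e$ elements with independent leading coefficients, and these are independent over $\cale$.

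An endomorphism of $V$ has the form $P\mapsto P\Phi$ with $\Phi\in M_e(\cale)$ and $\delta(\Phi)+\Phi A-A\Phi=0$. Write $\Phi=\Phi_0\pa^n+\Phi_1\pa^{n-1}+\cdots$ with $\Phi_0\ne0$. The coefficient of $\pa^n$ shows that $\Phi_0$ is an endomorphism of $E_A$ over $K(\nu)$, hence a scalar $c$ with $\delta(c)=0$. The next coefficient gives
\[
\delta(\Phi_1)+\Phi_1A-A\Phi_1+nc\,\pa(A)=0 .
\]
If $n\neq0$, then $B=-\Phi_1/(nc)$ would satisfy Eq.~\eqref{eq:int}. So $n=0$, and every nonzero endomorphism of $V$ preserves orders. It follows that elements of pairwise different orders are linearly independent over the division ring $\End(V)$.

The solutions of $L*P=0$ form the space $\Hom_{\cale[\delta]}(\cale[\delta]/\cale[\delta]L,V)$. The module $\cale[\delta]/\cale[\delta]L$ has finite dimension over $\cale$, hence finite length. As $V$ is simple, this space has finite dimension over $\End(V)$.
\end{proof}

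\begin{proof}[Proof of Proposition~\ref{pp:nonint}]
By Eq.~\eqref{eq:leib} we have
\[
L\pa^\mu=\sum_{i\ge0}\pa^{\mu+m-i}C_i(\mu),
\]
where the $C_i$ are computable polynomials in $\mu$ with coefficients in $K[\delta]$, and $C_0=T_m$. So $L$ annihilates $\sum_j\pa^{\nu-j}p_j$ if and only if
\begin{equation}\label{eq:rec}
T_m*p_j+\sum_{i<j}C_{j-i}(\nu-i)*p_i=0\qquad\text{for all } j\in\NN .
\end{equation}
A solution of the form~\eqref{eq:P} satisfies the same equations with $\nu=N$ and $p_j=0$ for $j>N$.

Define $F$-subspaces $Y_j\subseteq K^e$ recursively. Let $Y_j$ consist of those $p$ for which $T_m*p$ is an $F$-linear combination of elements $C*q$, where $i<j$, $q\in Y_i$, and $C$ is the coefficient of a power of $\nu$ in $C_{j-i}(\nu-i)$. By (A1) these spaces are finite-dimensional and computable. By induction on $j$, any solution~\eqref{eq:P} has $p_j\in Y_j$, whatever its order.

The equations~\eqref{eq:rec} for $j\le d$, with $p_j\in Y_j$, form a finite linear system whose matrix has entries in $F[\nu]$. Let $\Sigma_d$ be its space of solutions over $F(\nu)$. We claim that, for some $d$, every element of $\Sigma_d$ has $p_0=0$.

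Suppose not. The $\Sigma_d$ form an inverse system of finite-dimensional vector spaces with nonzero images in $\Sigma_0$. Passing to the stable images, we obtain a full sequence $p_j(\nu)\in Y_j\otimes_FF(\nu)$ satisfying Eq.~\eqref{eq:rec}, with $p_0\ne0$. For every $n\in\ZZ$ the substitution $\nu\mapsto\nu+n$ then gives a solution $\sum_j\pa^{\nu+n-j}p_j(\nu+n)\in V$ of order $\nu+n$. This contradicts Lemma~\ref{lem:orders} and proves the claim.

We compute $\Sigma_0,\Sigma_1,\dots$ until we reach such a $d$. Each coordinate of $p_0$ is then an $F(\nu)$-linear combination of the equations. Let $0\neq\beta\in F[\nu]$ be a common denominator of these combinations. The order $N$ of any solution~\eqref{eq:P} must be a root of $\beta$. For each root $N\in\NN$, the conditions $L_1*P=\dots=L_s*P=0$ are $F$-linear equations for $(p_0,\dots,p_N)\in Y_0\times\dots\times Y_N$, and we solve them.
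\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ss:proof}

By (A2), compute the composition factors $E_{A_1},\dots,E_{A_r}$ of $K[\delta]/K[\delta]T_m$. For each $A_i$ decide whether it is integrable, and apply Proposition~\ref{pp:int} or Proposition~\ref{pp:nonint} accordingly. By Proposition~\ref{pp:red}, the ideal $I$ has a Laplace divisor if and only if one of these computations produces a nonzero $P$, and a divisor is then obtained from $P$. \qed

\section{The Laplace cascade}\label{sec:cascade}

We now return to the operator~\eqref{eq:L}, writing $\pa=\pa_x$ and $\delta=\pa_y$.

\subsection{Termination}

We recall the construction from~\cite{Da}. Put $a_0=a$ and $L_0=L=(\pa+b)(\delta+a_0)-h_0$. As long as $h_n\ne0$, let
\[
a_{n+1}=a_n-\delta(h_n)/h_n,\qquad L_{n+1}=(\delta+a_{n+1})(\pa+b)-h_n .
\]
Then $L_{n+1}=(\pa+b)(\delta+a_{n+1})-h_{n+1}$ with $h_{n+1}$ as in Eq.~\eqref{eq:toda}. From $(\delta+a_{n+1})h_n=h_n(\delta+a_n)$ we get
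\begin{equation}\label{eq:inter}
L_{n+1}(\delta+a_n)=(\delta+a_{n+1})L_n,\qquad
L_nh_n^{-1}(\pa+b)=(\pa+b)h_n^{-1}L_{n+1}.
\end{equation}
The cascade \textbf{terminates at} $N\in\NN$ if $h_0,\dots,h_{N-1}$ are nonzero and $h_N=0$. Exchanging $x$ and $y$ gives the cascade in the opposite direction.

\begin{theorem}\label{thm:cascade}
For $a,b,c$ in an admissible field, it is decidable whether the Laplace cascade terminates. In particular, if $a,b,c$ are algebraic functions of $x$ and $y$, termination in either direction is decidable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Example~\ref{ex:fields}(a), it suffices to verify the classical fact that termination is equivalent to Proposition~\ref{pp:red}(b) for $I=\cald L$.

Suppose that $L_n*P=0$ with $P\neq 0$ of order $N$, and that $h_n\neq0$. Then $P'=(\delta+a_n)*P$ satisfies $L_{n+1}*P'=0$ by Eq.~\eqref{eq:inter}. Moreover $(\pa+b)P'=h_nP$, so $P'$ is nonzero of order $N-1$. This cannot continue indefinitely, so the cascade terminates.

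Conversely, let $h_N=0$ and take the $1\times1$ matrix $A=-a_N$. Then $P_N=1$ satisfies $L_N*P_N=0$. By Eq.~\eqref{eq:inter}, the nonzero elements $P_n=h_n^{-1}(\pa+b)P_{n+1}$ satisfy $L_n*P_n=0$ for $n=N-1,\dots,0$.
\end{proof}

\begin{remark}
If $h_N=0$, then $L_N$ is a product of two first order operators. It has a right inverse $G_N$ made of one integration in each variable, with exponential weights. By Eq.~\eqref{eq:inter}, the formula
\[
G_n=h_n^{-1}\big((\pa+b)\,G_{n+1}\,(\delta+a_{n+1})-1\big)
\]
then gives a right inverse $G_0$ of $L$. It is a partial integro-differential operator.
\end{remark}

\subsection{Rational coefficients}

For rational coefficients the length of the cascade can be bounded directly from two partial fraction decompositions.

Let $k$ be an algebraically closed field of constants and $F$ the algebraic closure of $k(x)$. Call $\rho\in F$ \textbf{moving} if $\rho\notin k$, that is, if $\rho'=\pa(\rho)\neq0$. Write $g\in F(y)$ as
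\[
g=g_{\rm fix}+\sum_{\rho\ \rm moving}\ \sum_{j\ge1}\frac{c_{\rho,j}}{(y-\rho)^j},
\]
where $g_{\rm fix}$ collects the polynomial part and the principal parts at points of $k$. Define additive maps
\[
\pi(g)=\Big(g_{\rm fix},\ \sum_{\rho\ \rm moving}c_{\rho,1}\Big),\qquad
\mu(g)=\sum_{\rho\ \rm moving}\frac{c_{\rho,2}}{\rho'} .
\]

\begin{theorem}\label{thm:bound}
Let $a,b,c\in k(x,y)$, and suppose that the cascade terminates at $N$.
\begin{enumerate}
\item We have $\pi(h_0)+N\pi(h_0-h_{-1})=0$.
\item If $\pi(h_0)=\pi(h_{-1})=0$, then $-\mu(h_0)-N\mu(h_0-h_{-1})$ is an integer that is at least $N(N+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $h=\gamma\prod_\rho(y-\rho)^{m_\rho}$ with $0\neq\gamma\in F$, then
\[
\pa\delta\log h=\sum_\rho\frac{m_\rho\,\rho'}{(y-\rho)^2}.
\]
So $\pi(\pa\delta\log h)=0$ and $\mu(\pa\delta\log h)=\sum_{\rho\ \rm moving}m_\rho$. By Eq.~\eqref{eq:toda}, $\pi(h_n)$ is an affine function of $n$, which proves~(a).

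Under the hypothesis of (b), $\pi(h_n)=0$ for all $n\le N$. For $0\le n<N$ the function $h_n$ therefore has no poles in $k$ and vanishes to order at least two at $y=\infty$. Its exponents satisfy
\[
-e_n:=\sum_{\rho\ \rm moving}m_\rho\le\sum_{\rho\in F}m_\rho\le-2 .
\]
Eq.~\eqref{eq:toda} gives $\mu(h_{n+1})-2\mu(h_n)+\mu(h_{n-1})=e_n$. Summing twice,
\[
0=\mu(h_N)=\mu(h_0)+N\mu(h_0-h_{-1})+\sum_{n=0}^{N-1}(N-n)e_n .
\]
The last sum is an integer that is at least $N(N+1)$.
\end{proof}

Unless the hypothesis of (b) holds, (a) leaves at most one value of $N$. If it does hold, we apply any $\QQ$-linear map $F\to\QQ$ fixing $1$, and (b) becomes a quadratic inequality that bounds $N$. For the operator $\pa_x\pa_y-h$ the conditions are simply
\[
\pi(h)=0,\qquad N(N+1)\le-\mu(h).
\]
Equality holds for $h=N(N+1)(x+y)^{-2}$, so the bound is sharp for every $N$.

\section{A regular differential algebra without effective integration}\label{sec:undec}

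A derivation $d$ of $\QQ[w_1,\dots,w_n]$ is \textbf{triangular} if $d(w_i)\in\QQ[w_1,\dots,w_{i-1}]$ for all $i$. In that case each generator is an integral of a polynomial in the earlier ones.

\begin{theorem}\label{thm:undec}
There is a triangular derivation $d$ of a polynomial ring $R$ over $\QQ$, in finitely many variables, such that no algorithm decides membership in $\im d$.
\end{theorem}

We start from a variant of an observation of Denef and Lipshitz~\cite{DL}. Write $\QQ[x]=\QQ[x_0,\dots,x_q]$.

\begin{lemma}\label{lem:system}
There are $q,r\in\NN$, operators $D_1,\dots,D_r\in\{0,\pa/\pa x_0,\dots,\pa/\pa x_q\}$ and polynomials $M_{ml}\in\QQ[x]$, $1\le m<l\le r$, with the following property. The set of $a\in\NN$ for which
\begin{equation}\label{eq:system}
D_mu_m+\sum_{l>m}M_{ml}u_l=\begin{cases}x_0^a,&m=1,\\0,&1<m\le r,\end{cases}
\end{equation}
has a solution $u\in\QQ[x]^r$ is not recursive.
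\end{lemma}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Ma}, there is an integer polynomial $p$ such that the set $S$ of $a\in\NN$ with $p(a,n)=0$ for some $n\in\NN^q$ is not recursive. Put $\theta_i=x_i\,\pa/\pa x_i$. The kernel of $p(\theta_0,\dots,\theta_q)$ on $\QQ[x]$ is spanned by the monomials whose exponent is a zero of $p$. Hence $a\in S$ if and only if
\[
h-\sum_{i=1}^q(x_i-1)g_i=x_0^a,\qquad p(\theta_0,\dots,\theta_q)h=0
\]
is solvable in polynomials $h,g_1,\dots,g_q$.

Introduce unknowns for the derivatives of $h$. The system then consists of $\QQ[x]$-linear equations and equations $\pa v/\pa x_i=v'$. Replace each of the latter by $\pa w/\pa x_i-v'=0$ and the linear equation $w-v=0$, with a new unknown $w$. Now list the unknowns, each with one equation, as follows. First comes one unused unknown for each $\QQ[x]$-linear equation, beginning with the inhomogeneous one. Then come the $w$ with their differential equations. Last come the remaining unknowns, each with the equation $0=0$. This has the form~\eqref{eq:system}.
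\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $R$ be the polynomial ring over $\QQ[x]$ in the variables $t_m$, $s_{mc}$, $y_{mc}$, $z_m$, where $1\le m\le r$ and $1\le c\le5$. Put
\[
\eta_m=s_{m1}\cdots s_{m5},\qquad \varepsilon_m=t_m\eta_m,\qquad Z_l=z_l\prod_{m\neq l}\eta_m .
\]
Define $d=d_0+d_1$ by
\[
d_0=\sum_{m,c}s_{mc}^2\frac{\pa}{\pa y_{mc}},\qquad
d_1=\sum_m\varepsilon_mD_m+\sum_{m<l}M_{ml}\,\eta_lt_mz_m\frac{\pa}{\pa z_l}.
\]
This derivation is triangular, and $d_1Z_l=\sum_{m<l}M_{ml}\varepsilon_mZ_m$. We show that $f_a=x_0^a\varepsilon_1Z_1$ lies in $\im d$ if and only if Eq.~\eqref{eq:system} is solvable.
\smallskip

\noindent
{\bf From an antiderivative to a solution.} Suppose that $dg=f_a$. Let $u_l\in\QQ[x]$ be the coefficient of the monomial $Z_l$ in $g$. The monomial $\varepsilon_mZ_m=t_mz_m\eta_1\cdots\eta_r$ is squarefree, so it does not occur in $d_0g$. Its coefficient in $d_1g$ is $D_mu_m+\sum_{l>m}M_{ml}u_l$. Hence $u$ solves Eq.~\eqref{eq:system}.
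\smallskip

\noindent
{\bf From a solution to an antiderivative.} Put $\tau_{mc}=y_{mc}/s_{mc}^2$, so that $d_0\tau_{mc}=1$ and $d_1\tau_{mc}=0$. For $n\in\NN^r$ and $1\le l\le r$, the exponent of $\eta_m$ in $\varepsilon^nZ_l$ is $e_m=n_m+1$ for $m\neq l$, and $e_l=n_l$. Let $T(n,l,j)$ be the space of forms of degree $j$ in the $\tau_{mc}$ that have degree at most $\lfloor e_m/2\rfloor$ in each $\tau_{mc}$. Then $\varepsilon^nZ_lT(n,l,j)\subseteq R$.

Put $w=\sum_m\lfloor e_m/2\rfloor$. The sum $\bigoplus_jT(n,l,j)$ is a tensor product of irreducible $\mathfrak{sl}_2$-modules, with lowering operator $d_0=\sum\pa/\pa\tau_{mc}$. Its part of degree $j$ has weight $2j-5w$. Hence
\begin{equation}\label{eq:onto}
d_0\colon T(n,l,j)\to T(n,l,j-1)\quad\text{is onto if } 2j-1\le5w .
\end{equation}
Take $j=|n|=\sum n_m\geq 1$. Then $j+r-1=\sum e_m\le2w+r$, so $j\le2w+1$. If $w\ge1$, this gives $2j-1\le4w+1\le5w$. If $w=0$, then $j=1$ and all $e_m$ equal $1$. Thus Eq.~\eqref{eq:onto} applies unless $\varepsilon^nZ_l=\varepsilon_lZ_l$.

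Define
\[
V_j=\sum_{l,\ |n|=j}\QQ[x]\,\varepsilon^nZ_l\,T(n,l,j),\qquad
V_j'=\sum_{l,\ |n|=j}\QQ[x]\,\varepsilon^nZ_l\,T(n,l,j-1).
\]
The derivation $d_1$ replaces $\varepsilon^nZ_l$ by $\varepsilon_m\varepsilon^nZ_l$ or $\varepsilon_m\varepsilon^nZ_m$, and neither change lowers any of the exponents $e_1,\dots,e_r$. Hence $d_1V_j\subseteq V_{j+1}'$.

Let $u$ solve Eq.~\eqref{eq:system}, and put $g_0=\sum u_lZ_l$. Then $d_0g_0=0$, and $d_1g_0-f_a\in V_1'$ involves only the $\varepsilon_mZ_l$ with $m\neq l$. By Eq.~\eqref{eq:onto} we can successively choose $g_j\in V_j$ with
\[
d_0g_1=f_a-d_1g_0,\qquad d_0g_{j+1}=-d_1g_j\quad(j\ge1),
\]
where taking a preimage changes only the factors in the $\tau_{mc}$.

Give each $x_i$ degree $1$, give $z_l$ degree $l\Delta$ with $\Delta\geq 1$ larger than the degrees of all $M_{ml}$, and give the other variables degree $0$. Then $d_1$ strictly lowers the degree and our preimages do not raise it. So $g_j=0$ for large $j$, and $g=\sum_jg_j\in R$ satisfies $dg=f_a$.
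\end{proof}

\begin{coro}
For every $\lambda\in\QQ$ the ring $R$ has a derivation $d_\lambda$ of weight $\lambda$ for which no computable map $Q$ satisfies $d_\lambda\circ Q\circ d_\lambda=d_\lambda$. In particular, the regular differential algebra $(R,d)$ has no computable quasi-antiderivative.
\end{coro}

\begin{proof}
For $\lambda=0$ take $d$. Otherwise, since $d$ is locally nilpotent, $\exp(\lambda d)$ is an automorphism and $d_\lambda=(\exp(\lambda d)-1)/\lambda$ is a derivation of weight $\lambda$. It is the composite of $d$ with the invertible operator $1+\lambda d/2+\cdots$, so $\im d_\lambda=\im d$. A computable $Q$ would decide whether $f\in\im d$ by the test $d_\lambda(Q(f))=f$.
\end{proof}

\begin{remark}
We close by relating the proofs to earlier work and stating their limits.
\begin{enumerate}
\item Viewing a partial differential operator as an ordinary one over a skew field of operators in the other variable goes back to Tsarev~\cite{Ts1}. Series in fractional derivatives of an arbitrary function were used for factoring by Grigoriev~\cite{Gr}. Lemma~\ref{lem:poles} extends the classical bounding of poles by indicial equations. The recursion~\eqref{eq:rec} is in the spirit of the degree bounds in~\cite{Si}, and the count in Theorem~\ref{thm:bound} is modeled on the Pl\"ucker formulas.
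\item For a locally nilpotent derivation with finitely generated kernel, membership in the image is decidable~\cite[Chapter~1]{vdE}. The kernel in Theorem~\ref{thm:undec} is therefore not finitely generated. The way antiderivatives are built in its proof is modeled on Roberts' counterexample to Hilbert's fourteenth problem~\cite{Ro}; see also~\cite{Ku}.
\item Theorem~\ref{thm:main} takes the argument $x$ of the arbitrary function as given, as in Laplace's normal form~\eqref{eq:L}. An operator with algebraic coefficients whose characteristics are transcendental curves need not fit this setting, and we do not treat it. Recognizing algebraic characteristics is the Poincar\'e problem discussed in~\cite{PSv}. Nor do we treat Darboux's method for nonlinear equations, where the cascade runs over a field of infinite transcendence degree.
\end{enumerate}
\end{remark}

\end{document}
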